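# Quadratic relations for the perturbative series of two-bridge knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Complex Chern–Simons theory assigns a power series to each parabolic representation of a hyperbolic knot group and each root of unity. Garoufalidis and Zagier found experimentally that these series satisfy a quadratic relation. We prove the relation for hyperbolic two-bridge knots, to all orders and at all roots of unity, by applying the residue theorem to the inverse of a $q$-difference operator. For general triangulations with an angle structure, we prove it after a generic deformation of the gluing equations.

## 1 Introduction

### 1.1 Overview

Let $K\subset S^3$ be a hyperbolic knot. Let $\mathcal P$ be the set of conjugacy classes of non-abelian representations $\pi_1(S^3\setminus K)\to \mathrm{SL}_2(\mathbb C)$ that send a meridian to a matrix of trace $2$. We assume that $\mathcal P$ is finite and reduced, as it is for two-bridge knots [R].

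Using an ideal triangulation, Dimofte and Garoufalidis [DG1, DG2] attached a power series $\Phi^\sigma_\zeta(h)$ to each $\sigma\in\mathcal P$ and each root of unity $\zeta$. For the geometric representation, these series are expected to give the full asymptotics of the Kashaev invariant. We study the symmetrized series
$$\Psi^\sigma_\zeta(h)=\Phi^\sigma_\zeta(h)\,\Phi^\sigma_{\zeta^{-1}}(-h),$$
whose definition is recalled in Section 2.1. Experiments with the three simplest hyperbolic knots led Garoufalidis and Zagier [GZ1] to the following *quadratic relation*.

**Conjecture 1.** For every root of unity $\zeta$ one has $\sum_{\sigma\in\mathcal P}\Psi^\sigma_\zeta(h)=0$.

The constant term of $\Psi_1^\sigma$ is, up to normalization, the inverse of the adjoint Reidemeister torsion [DG1, MW]. At that order, Conjecture 1 is the parabolic case of the vanishing identity of Gang, Kim and Yoon [GKY]. Yoon proved this identity for twist knots [Y1] and, for the meridian, for hyperbolic two-bridge knots [Y2].

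Beyond the constant term, the evidence concerns individual knots. It consists of the computations in [GZ1] and of analogous relations among the $q$-series of the knots $5_2$ and $(-2,3,7)$ [GZ2, AGL]. The recent paper [IM] still lists the relation as an expectation. Our main result establishes it for an infinite family.

**Theorem 1.** Let $K$ be a hyperbolic two-bridge knot with its canonical triangulation. Then
$$\sum_{\sigma\in\mathcal P}\Psi^\sigma_\zeta(h)=0\quad\text{in }\mathbb C[[h]]$$
for every root of unity $\zeta$.

The statement needs one convention. A representation $\sigma$ may give some tetrahedron the shape $0$, $1$ or $\infty$, and then the formulas of [DG1, DG2] do not apply. We prove that $\Psi$ extends holomorphically to such a point along a natural curve of deformations, and we define $\Psi^\sigma_\zeta$ to be the limit. We do not compare this limit with the series of other triangulations. No such $\sigma$ exists if the determinant of $K$ is prime, or if its Riley polynomial is irreducible, as it is for twist knots [HS].

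Our second result is not restricted to two-bridge knots. Write the gluing equations as $G(Z)=1$, and let $k$ be the order of $\zeta$. A series $\Psi(Z,g)$ is defined for every simple solution of the deformed equations $G(Z)=g^k$. The terms *datum* and *angle structure* are defined in Section 2.1; geometric triangulations have angle structures.

**Theorem 2.** Let $(Q,\mu)$ be a datum with an angle structure. Then for every root of unity $\zeta$ and generic $g$,
$$\sum_{G(Z)=g^k}\Psi(Z,g)=0.$$
The identity also holds at $g=1$ if the gluing equations have exactly $\deg G$ solutions, all simple.

The last sentence applies to the $(-2,3,7)$ pretzel knot (Remark 5). In general, solutions may escape to infinity as $g\to1$. This already happens for the canonical triangulation of $5_2$, so Theorem 1 does not follow from Theorem 2. We do not control such solutions for arbitrary knots, and we do not prove Conjecture 1 in that generality.

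Theorem 1 rests on an explicit formula. A hyperbolic two-bridge knot is encoded by a non-constant sequence of signs $\varepsilon_0,\dots,\varepsilon_n$ (Section 2.3). Put
$$\delta_i=\tfrac12(\varepsilon_{i-1}+\varepsilon_i),\qquad \phi_i(z;q)=(-qz)^{\delta_i}(1-z)(1-z^{-1}).$$
Let $q=\zeta e^h$ and $(Tf)(u)=f(qu)$. We define operators on $\mathbb C(u)[[h]]$ by
$$\hat z_0=T^{-1},\qquad \hat z_1=u^{\varepsilon_0},\qquad \hat z_{i+1}^{\,\varepsilon_i}=\phi_i(\hat z_i;q)\,\hat z_{i-1}^{-\varepsilon_{i-1}}.\tag{1}$$
With $\varepsilon=\varepsilon_n$, let
$$E_g=\hat z_n^{\,\varepsilon}\,(\hat z_{n+1}^{\,\varepsilon}-g)^{-1},\qquad E=E_1.$$
Each $\sigma\in\mathcal P$ corresponds to a root $U_\sigma$ of the Riley polynomial.

**Theorem 3.** There is a series $\kappa\in\mathbb C[[h]]$, independent of $\sigma$, such that
$$\Psi^\sigma_\zeta(h)=\kappa\operatorname*{Res}_{u^k=U_\sigma}E(1)\,du.$$
The residue is taken coefficientwise in $h$ and summed over the $k$ points.

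**Remark 1.** For the figure-eight knot, $E=u^{-1}\big((2-u-u^{-1})T-1\big)^{-1}$. At $\zeta=1$ the two residues are $\pm\frac1{\sqrt{-3}}\big(1-\frac{h^2}{27}+O(h^3)\big)$. This agrees with the expansion recorded in [GSWZ, §1.2].

### 1.2 Global residue

Our starting point is the method of [Y1]. There the torsion is expressed as a Jacobian, so that its inverse is a local residue. The problem is then reduced to one variable and solved by Jacobi's residue theorem.

We follow the same steps with the defining equations replaced by commuting $q$-difference operators. The local residue then computes the whole series $\Psi$. The new difficulty is that the higher coefficients could have poles wherever a tetrahedron degenerates. We exclude these poles in Section 3.1.

The residue formula is a $q$-difference version of Saito's higher residue pairing [Sa]. Related formulas appear for symmetrized series in [GSWZ] and for twisted indices in [BZ]. For Theorem 2 we use the classical proof of Abel's theorem by square-integrable forms [Gr].

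## 2 Symmetrized series as residues

### 2.1 A review of the definitions

A *datum* is a pair $(Q,\mu)$, where $Q$ is a symmetric $N\times N$ integer matrix and $\mu\in\mathbb Z^N$ satisfies $\mu_j\equiv Q_{jj}\pmod 2$.

Data arise from ideal triangulations as follows. Let the shapes be $z_j$, $z_j'=1/(1-z_j)$ and $z_j''=1-1/z_j$. All edge equations but one, together with the meridian equation, form a system
$$\mathbf A\log z+\mathbf B\log z''=\pi\sqrt{-1}\,\nu$$
of rank $N$ [NZ]. We consider the case, as in [DG2], where $Q=\mathbf B^{-1}\mathbf A$ and $\mu=\mathbf B^{-1}\nu$ form a datum.

An *angle structure* is a vector $\theta\in\mathbb R^N$ such that
$$\theta_j,\qquad \theta_j''=\mu_j-(Q\theta)_j,\qquad \theta_j'=1-\theta_j-\theta_j''$$
are all positive. For a geometric triangulation, the dihedral angles divided by $\pi$ give one.

Put
$$R_j(z;q)=(-1)^{\mu_j}q^{(Q_{jj}-\mu_j)/2}(1-z_j^{-1})\prod_i z_i^{Q_{ij}},\qquad G_j(z)=R_j(z;1).$$
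Then $G$ maps $\mathcal Y=(\mathbb C\setminus\{0,1\})^N$ to $(\mathbb C^*)^N$, and the gluing equations are $G(Z)=1$. In logarithmic coordinates its Jacobian matrix is $Q+\operatorname{diag}(1/(Z_j-1))$. So $dG$ is invertible on a non-empty Zariski open set $\mathcal Y^\circ$.

We fix a primitive $k$-th root of unity $\zeta$ and put $q=\zeta e^h$. Let $T_j$ be the substitution $z_j\mapsto qz_j$, expanded in $h$, and let
$$\hat G_j=R_j(z;q)T_j,\qquad \bar G_j=R_j(z;q^{-1})T_j^{-1}.$$
The $\hat G_j$ commute with each other, as do the $\bar G_j$. Moreover $\hat G_j^k\equiv\bar G_j^k\equiv G_j(z^k)\pmod h$.

Let $Z\in\mathcal Y^\circ$ and choose $g$ with $g_j^k=G_j(Z)$. We use $g$ as a local coordinate on the space of such pairs $(Z,g)$. Let $O_Z=\{z: z_j^k=Z_j\text{ for all }j\}$, and let $V_Z$ be the space of power series in $h$ whose coefficients are holomorphic germs along $O_Z$. The system
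$$T_jF=g_j^{-1}R_j(z;q)F\qquad(1\le j\le N)\tag{2}$$
has a formal solution $F=e^{S/h}F_0$, where $F_0\in V_Z$ is invertible and $S$ is a function of $z^k$ with non-degenerate critical points at $O_Z$. To construct it, solve the $k$-th iterates of (2) order by order near one point, and use (2) to pass to the other points. The solution is unique up to a constant factor. For $g=1$ it is the integrand of [DG1, DG2], a Gaussian times $\prod_j(q/z_j;q)_\infty$.

For $f\in V_Z$, let $\Phi(f)\in\mathbb C[[h]]$ be the stationary phase expansion of $\int fF\,dz/z$, summed over $O_Z$, with the factor $e^{S/h}(2\pi h)^{N/2}$ omitted. Put
$$\omega_0=\prod_j\frac{z_j^{-\mu_j}}{1-z_j^{-1}},\qquad \bar F=\omega_0/F.$$
Then $\bar F$ solves (2) with $q$ and $T_j$ inverted. Define $\bar\Phi$ from $\bar F$ in the same way, using the same square root of the Hessian determinant. The form $\alpha_g(f,f')=\Phi(f)\bar\Phi(f')$ is independent of all choices, and we set
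$$\Psi(Z,g)=\alpha_g(1,1).$$
Up to a factor independent of $Z$, the series $\Psi(Z,1)$ is the product $\phi_{\gamma,\zeta}(kh)\,\phi_{\gamma,\zeta^{-1}}(-kh)$ of [DG2]. There each factor is defined only up to a root of unity; the equation $F\bar F=\omega_0$ fixes their relative normalization.

We use two standard properties of formal Gaussian integration (see [GSW, §3]): it is invariant under translation, and it is compatible with shifts of the parameters by $O(h)$. The first gives
$$\Phi(\hat G_jf)=g_j\Phi(f),\qquad \bar\Phi(\bar G_jf)=g_j\bar\Phi(f).\tag{3}$$
Since $z_jF$ solves (2) with $g_j$ replaced by $g_j/q$, the second gives
$$\alpha_g(z_jf,z_j^{-1}f')=\alpha_{g/q}(f,f').\tag{4}$$
Here $g/q$ means that only the $j$-th coordinate is divided by $q$, and the right side is expanded in $h$ by Taylor's formula.

### 2.2 A residue formula

Properties (3) and (4) determine $\alpha$ up to one constant. We need this twice, so we state it in a general form.

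Let $D\subset(\mathbb C^*)^N$ be a non-empty Zariski open set and let $G:D\to(\mathbb C^*)^N$ be étale. Suppose that invertible operators $\hat G_j,L_j$ act on the spaces $V_Z$ for $Z\in D$, and that modulo $h$ they are linear over functions of $z^k$. Suppose also that
$$\hat G_i\hat G_j=\hat G_j\hat G_i,\qquad \hat G_iL_j=q^{\delta_{ij}}L_j\hat G_i,\qquad \hat G_j^k\equiv G_j(z^k)\pmod h.$$
Let $\bar G_j,\bar L_j$ be a second such system. We call a family $\beta_g$ of $\mathbb C[[h]]$-bilinear forms on the spaces $V_Z$, holomorphic in $(Z,g)$, *invariant* if

- (a) $\beta_g(\hat G_jf,f')=g_j\beta_g(f,f')=\beta_g(f,\bar G_jf')$;
- (b) $\beta_g(L_jf,\bar L_jf')=\beta_{g/q}(f,f')$.

**Lemma 1.** Let $\alpha$ and $\beta$ be invariant, and suppose that every $\beta_g$ is non-zero modulo $h$. Then $\alpha=\kappa\beta$ for some $\kappa\in\mathbb C[[h]]$ independent of $(Z,g)$.

*Proof.* Since $G$ is étale, the quotient of $V_Z$ by $h$ and the functions $G_j(z^k)-g_j^k$ is the space of functions on $O_Z$. It has dimension $k^N$. The $\hat G_j$ act on it as commuting operators with $k$-th powers $g_j^k$, and the $L_j$ permute the $k^N$ possible joint eigenspaces transitively. So each joint eigenspace is a line. Hence
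$$V_Z\Big/\Big(hV_Z+\sum_j(\hat G_j-g_j)V_Z\Big)$$
is one-dimensional, and the same holds for the $\bar G_j$.

Therefore any form satisfying (a) is a multiple of $\beta_g$ modulo $h$. Subtracting this multiple, dividing by $h$ and repeating, we obtain $\alpha_g=\kappa(Z,g)\beta_g$. The coefficients of $\kappa$ are holomorphic.

By (b), $\kappa$ is unchanged under $g_j\mapsto g_j/q$. After $k$ iterations, it is unchanged under $g_j\mapsto e^{-kh}g_j$, so all its partial derivatives vanish. A single step now shows that $\kappa$ does not depend on the choice of $g$ over $Z$. Since $D$ is connected, $\kappa$ is constant. ∎

**Lemma 2.** Let $\omega=\omega_0\bigwedge_j dz_j/z_j$. For any datum there is $\kappa\in\mathbb C[[h]]$, independent of $(Z,g)$, such that
$$\Psi(Z,g)=\kappa\operatorname*{Res}_{O_Z}\Big[\prod_j(1-\hat G_j/g_j)^{-1}(1)\Big]\,\omega.$$

*Proof.* We have
$$(1-\hat G_j/g_j)^{-1}=\sum_{i=0}^{k-1}(\hat G_j/g_j)^i\,\big(1-\hat G_j^k/g_j^k\big)^{-1}.\tag{5}$$
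So each coefficient of this operator has poles only along the hypersurface $G_j(z^k)=g_j^k$. Using the Grothendieck residue for these $N$ hypersurfaces, define
$$\beta_g(f,f')=\operatorname*{Res}_{O_Z}\Big[\prod_j(1-\hat G_j/g_j)^{-1}f\Big]f'\,\omega.$$

If $f$ lies in the image of $\hat G_j-g_j$, the $j$-th pole cancels and the residue is zero. Residues are invariant under $T_j$, and a direct computation shows that $\bar G_j$ is the transpose of $\hat G_j$ with respect to $\omega$. This proves (a). With $L_j=z_j$ and $\bar L_j=z_j^{-1}$, property (b) follows from $z_j^{-1}\hat G_jz_j=q\hat G_j$.

Modulo $h$, the poles are simple, and the product of the sums in (5) is a non-zero multiple of the projection onto a joint eigenline. So $\beta_g$ is non-zero modulo $h$. By (3) and (4), Lemma 1 applies. ∎

### 2.3 Symmetrized series of two-bridge knots

Let $K$ be a hyperbolic two-bridge knot of slope $r$. Write $p_t$ for the denominator of a slope $t$, so that $p_r$ is odd. Let $\Delta_0,\dots,\Delta_{n+2}$ be the Farey triangles on the path from $\infty$ to $r$. The edge $e_i=\Delta_i\cap\Delta_{i+1}$ has a left vertex $a_i$ and a right vertex $b_i$.

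We put $\varepsilon_i=1$ if $e_i$ and $e_{i+1}$ share their right vertex, and $\varepsilon_i=-1$ otherwise. Hyperbolicity means that the $\varepsilon_i$ are not all equal. Equivalently, $e_0$ and $e_{n+1}$ are disjoint.

We recall the canonical triangulation from [SW] and [GF, Appendix]. For $1\le i\le n+1$ there is a triangulated four-punctured sphere $\Sigma_i$, with two edges for each vertex of $\Delta_i$. The spheres $\Sigma_1$ and $\Sigma_{n+1}$ are folded shut.

Two tetrahedra lie between $\Sigma_i$ and $\Sigma_{i+1}$. Each contains the four edges of slopes $a_i$ and $b_i$, and two further edges, its diagonals. Let $z_i$ and $\tilde z_i$ be the shapes at the diagonals. We name left and right so that the edges of slope $a_i$ carry $z_i',\tilde z_i'$, and those of slope $b_i$ carry $z_i'',\tilde z_i''$. As coordinates we use $z_i$ and $w_i=\tilde z_i'$.

**Lemma 3.** These coordinates give a datum with
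$$R_{w_i}=z_i^{-1}(1-w_i^{-1}),\qquad R_{z_i}=(-qz_i)^{\delta_i}(1-z_i^{-1})\,w_i^{-1}z_{i-1}^{-\varepsilon_{i-1}}z_{i+1}^{-\varepsilon_i},$$
where $z_0=z_{n+1}=1$.

*Proof.* Write $\xi=\log z/(\pi\sqrt{-1})$, so that $\xi+\xi'+\xi''=1$. We call these numbers angles. With $\xi_0=\xi_{n+1}=0$, consider the $2n$ equations
$$\tilde\xi_i=\xi_i,\qquad \xi_i''+\tilde\xi_i''=\varepsilon_{i-1}\xi_{i-1}+\varepsilon_i\xi_{i+1}+2-(1+\delta_i)(1+\xi_i).\tag{6}$$

Following [GF], we give weights to the edges of $\Sigma_i$. The slope not in $e_{i-1}$ gets $\xi_{i-1}$, the slope not in $e_i$ gets $2-\xi_i$, and the third slope gets $1+\xi_i-\xi_{i-1}$. The three weights add up to $3$.

By (6), on passing from $\Sigma_i$ to $\Sigma_{i+1}$, the weight of each surviving edge increases by the two angles of that layer at the edge. So the weight records the angle below the edge. An edge that begins and ends as a diagonal or a fold therefore has total angle $2$.

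Each fold identifies the four remaining edges of its sphere. The total angle of the resulting edge is $2(4-3)=2$ at the bottom and $2(3-2)=2$ at the top. These two edges are distinct because $e_0\cap e_{n+1}=\emptyset$.

Finally, a meridian encircles a puncture of $\Sigma_i$. Its holonomy is the sum of $(\text{weight}-1)$ over the three slopes, which is $0$.

Thus (6) implies the edge and meridian equations. Those have rank $2n$, so the two systems are equivalent. Substituting $w_i''=\tilde z_i$ and $w_i'=\tilde z_i''$ puts (6) in the form $\mathbf B=I$ and gives the stated $R$. ∎

We now solve all the gluing equations except $G_{z_n}=1$. The solutions form a curve with parameter $U$:
$$W_i=\frac1{1-Z_i},\qquad Z_0=1,\quad Z_1=U^{\varepsilon_0},\quad Z_{i+1}^{\varepsilon_i}=\phi_i(Z_i;1)\,Z_{i-1}^{-\varepsilon_{i-1}}.$$
From here on, $Z_{n+1}$ denotes the function of $U$ defined by this recursion. On the curve we have $G_{z_n}=Z_{n+1}^{\varepsilon}$.

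To each vertex $t$ of the path we attach a polynomial $P_t(U)$. We set $P_\infty=0$. On $e_0$ we set $P_t=U$ at the vertex shared with $e_1$, and $P_t=-U$ at the other vertex. For consecutive triangles $abc$ and $abc'$ we set
$$P_{c'}=P_aP_b-2P_a-2P_b-P_c.\tag{7}$$
Induction gives
$$P_aP_bP_c=(P_a+P_b+P_c)^2,\qquad P_cP_{c'}=(P_a+P_b)^2,\qquad Z_i=-P_{a_i}/P_{b_i}.\tag{8}$$
It also shows that, for $t\neq\infty$, the polynomial $P_t$ has degree $p_t$, has leading coefficient $\pm1$, and vanishes at $0$. This zero is simple when $p_t$ is odd.

We use the following known facts [R, SW, ASWY, EMS]. The function $2-P_t$ is the trace of the loop of slope $t$ in a group generated by two parabolic matrices. We have $P_r=\pm U\,\mathcal R(U)^2$, where $\mathcal R$ is the Riley polynomial, up to the sign of its variable. The roots $U_\sigma$ of $\mathcal R$ are simple and non-zero, they correspond bijectively to $\mathcal P$, and the $Z_i(U_\sigma)$ are the shapes of $\sigma$.

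**Lemma 4.** At $U_\sigma$, none of the three polynomials of $\Delta_{n+1}$ vanishes, and $Z_{n+1}-1$ has a simple zero.

*Proof.* Write $\Delta_{n+1}=abc$ and $\Delta_{n+2}=abr$. By (8), $P_a+P_b=0$ at $U_\sigma$. If both terms vanished, running (7) backwards would give $U_\sigma=0$. So both are non-zero, and (7) gives $P_c=P_aP_b\neq0$ at $U_\sigma$. Hence $(P_a+P_b)^2=P_cP_r$ has exactly a double zero there. ∎

Let $D$ be the cofinite set of $U$ at which $dZ_{n+1}/dU$ and the polynomials of $\Delta_1,\dots,\Delta_{n+1}$ are all non-zero. For $U\in D$, the corresponding point of the curve lies in $\mathcal Y^\circ$. Given $g\in\mathbb C^*$ with $g^k=Z_{n+1}(U)^\varepsilon$, we write $\Psi(U,g)$ for the series with $g_{z_n}=g$ and all other $g_j$ equal to $1$. If $U_\sigma\in D$, then $\Psi^\sigma_\zeta=\Psi(U_\sigma,1)$.

**Remark 2.** Modulo $2$, equation (7) gives $P_t\equiv y^{p_t}+y^{-p_t}$ with $U=y+y^{-1}$. If $p_r$ is prime, then $\mathcal R$ is coprime modulo $2$ to every $P_t$ with $0<p_t<p_r$. So every $U_\sigma$ lies in $D$. The same conclusion holds if $\mathcal R$ is irreducible, since then every $\sigma$ is Galois conjugate to the geometric representation.

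**Lemma 5.** There is $\kappa\in\mathbb C[[h]]$ such that, for all $U\in D$ and all $g$ as above,
$$\Psi(U,g)=\kappa\operatorname*{Res}_{u^k=U}E_g(1)\,du.$$

*Proof.* Induction on (1) gives
$$\hat z_{i+1}\hat z_i=q^{\varepsilon_i}\hat z_i\hat z_{i+1},\qquad \hat z_i^k\equiv Z_i(u^k)\pmod h.\tag{9}$$
So the $\hat z_i$ are invertible on the space $V_U$ of series of germs along $\{u^k=U\}$. Let $\bar z_i$ be defined by (1) with $q$ and $T$ inverted. We apply Lemma 1 in one variable, with
$$\hat G=\hat z_{n+1}^{\,\varepsilon},\qquad L=\hat z_n,\qquad \bar G=\bar z_{n+1}^{\,\varepsilon},\qquad \bar L=\bar z_n^{-1}.$$

We first show that $\alpha$ is invariant when restricted to $V_U$, embedded by $z_1=u^{\varepsilon_0}$. For $f$ independent of the variables $w$, equation (3) for $w_i$ gives $\Phi(w_i^{-1}f)=\Phi((1-z_i)f)$. Equation (3) for $z_i$ then becomes
$$\Phi\big(\phi_i(z_i;q)\,z_{i-1}^{-\varepsilon_{i-1}}z_{i+1}^{-\varepsilon_i}\,T_if\big)=g_{z_i}\Phi(f),\tag{10}$$
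where $z_0=z_{n+1}=1$.

We claim that, for $f\in V_U$ and any Laurent polynomial $M$ in $z_i,\dots,z_n$,
$$\Phi(z_iMf)=\Phi(M\,\hat z_if).$$
This is clear for $i=1$. Assume it up to some $i<n$, and let $M$ involve only $z_{i+1},\dots,z_n$. Apply (10) to $z_{i+1}^{\varepsilon_i}Mf$, and then use the claim for $i-1$ and for $i$. This gives
$$\Phi(z_{i+1}^{\varepsilon_i}Mf)=\Phi\big(M\,\phi_i(\hat z_i;q)\,\hat z_{i-1}^{-\varepsilon_{i-1}}f\big).$$
Here we used $T_if=f$ for $i\ge2$, and $T_1=\hat z_0^{-\varepsilon_0}$ in place of the claim for $i-1$ when $i=1$. By (1), the claim holds for $i+1$.

For $i=n$, the same computation gives $\Phi(\hat Gf)=g\Phi(f)$. All these statements also hold for $\bar\Phi$ and $\bar z_i$. This proves (a). Property (b) follows from (4) and the claim for $i=n$.

Next we construct a second invariant family. Put
$$\langle f,f'\rangle=\operatorname*{Res}_{u^k=U}f(u)\,f'(q^{-\varepsilon_0}u)\,du.$$
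The transposes for this pairing satisfy $\hat z_i^{\,t}=q\bar z_i$. For $i=0,1$ this is immediate. The inductive step is
$$(\hat z_{i+1}^{\,\varepsilon_i})^t=q^{-\varepsilon_{i-1}}\bar z_{i-1}^{-\varepsilon_{i-1}}\phi_i(q\bar z_i;q)=q^{2\delta_i-\varepsilon_{i-1}}\phi_i(\bar z_i;q^{-1})\,\bar z_{i-1}^{-\varepsilon_{i-1}}=(q\bar z_{i+1})^{\varepsilon_i}.$$

Let $\beta_g(f,f')=\langle E_gf,f'\rangle$. By (9),
$$E_g=L^\varepsilon(\hat G-g)^{-1}=(q^{-\varepsilon}\hat G-g)^{-1}L^\varepsilon.$$
The transpose of $q^{-\varepsilon}\hat G$ is $\bar G$, so these two expressions prove (a). Property (b) follows from $qL^{-1}E_gL=E_{g/q}$ and $(L^{-1})^t=q^{-1}\bar L$. As in Lemma 2, $\beta_g$ is non-zero modulo $h$. Lemma 1 now completes the proof. ∎

## 3 Proof of Theorem 1

We show that every coefficient of $E(1)\,du$ is holomorphic on $\mathbb P^1$ away from the points $u^k=U_\sigma$.

### 3.1 At finite points

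Fix $U_0\in\mathbb C$, possibly zero. Let $\mathcal O$ be the ring of rational functions with no pole on $\{u^k=U_0\}$. We call an operator *regular* if it preserves $\mathcal O[[h]]$.

Suppose that $A$ is regular and $A^k\equiv C(u^k)\pmod h$ for a rational function $C$. Then $C$ has no pole at $U_0$. If moreover $C(U_0)\ne0$, then $A^{-1}$ is regular.

Fix a square root $q^{1/2}$. If $XY=q^eYX$, write $[XY]=q^{-e/2}XY$. Continue (1) for one more step, with $\varepsilon_{n+1}=1$, so that two edges of $\Delta_{n+2}$ also carry operators. In each of the triangles $\Delta_1,\dots,\Delta_{n+2}$, define an operator for every ordered pair of vertices by
$$x_{a_ib_i}=-q^{-1/2}\hat z_i,\qquad x_{ba}=x_{ab}^{-1},\qquad x_{ac}=[x_{ab}x_{bc}].$$
By (8) and (9), $x_{ab}^k\equiv\pm P_a(u^k)/P_b(u^k)\pmod h$.

For consecutive triangles $abc$ and $abc'$, put $X=x_{ab}$, $Y=x_{cb}$ and $Y'=x_{c'b}$. Then $XY=s^2YX$ with $s=q^{\pm1/2}$, and
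$$Y'=(1+sX)^2Y^{-1}.\tag{11}$$
To check this, first take $(a,b)=(a_i,b_i)$. Then $s=q^{1/2}$. Writing $x_j=x_{a_jb_j}$, we have
$$x_{i-1}^{-\varepsilon_{i-1}}=(sX)^{(1-\varepsilon_{i-1})/2}Y^{-1},\qquad x_{i+1}^{\varepsilon_i}=(sX)^{(\varepsilon_i-1)/2}Y',$$
and (1) becomes (11). Exchanging $a$ and $b$ replaces $(X,Y,Y',s)$ by $(X^{-1},sX^{-1}Y,s^{-1}X^{-1}Y',s^{-1})$, which preserves (11).

For a vertex $c$ of a triangle $abc$, put
$$\tau_c=x_{ab}+x_{ba}+2x_{ca}+2x_{cb}+[x_{ca}x_{cb}].$$
These are the quantum trace functions of the four-punctured sphere [CF], and (13) below is a case of the skein relation of [BP]. We verify what we need directly.

**Lemma 6.** The operator $\tau_t$ does not depend on the triangle containing $t$, and it is regular.

*Proof.* In the triangle $abc$, the definitions and (11) give
$$\begin{aligned}\tau_a&=Y+Y'+2X,\\ \tau_b&=X^{-1}(sY+s^{-1}Y'+2),\\ \tau_c&=X+X^{-1}+2(1+sX^{-1})Y+s^2X^{-1}Y^2.\end{aligned}\tag{12}$$
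The formulas in $abc'$ are obtained by exchanging $(Y,s)$ and $(Y',s^{-1})$. So $\tau_a$ and $\tau_b$ are the same in both triangles. Moreover,
$$\tau_a\tau_b=X^{-1}(s^2Y+s^{-2}Y'+2X)(sY+s^{-1}Y'+2).$$
Expanding this with $YY'=(1+s^{-1}X)^2$ and $Y'Y=(1+sX)^2$, we obtain
$$\tau_a\tau_b=s\,\tau_c+s^{-1}\tau_{c'}+8.\tag{13}$$
It therefore suffices to prove regularity in $\Delta_1$.

Label $\Delta_1$ so that $e_0=\{a,b\}$ and $e_1=\{c,b\}$. Then $Y$ is a constant multiple of $u$, and $1+sX=1-(qT)^{-\varepsilon_0}$. The operators $X^{\pm1}$ and $Y$ are regular. Since $1+sX$ annihilates $u^{-1}$, the operator $(1+sX)^2Y^{-1}$ is regular too, even when $U_0=0$. Formula (12), with this operator in the role of $Y'$, shows that $\tau_a$, $\tau_b$ and $\tau_c$ are regular. ∎

We call a vertex of a triangle *minimal* if its polynomial has the least order of vanishing at $U_0$ among the three. Every triangle has at least two minimal vertices. Otherwise, with $m\geq0$ the least order, the two sides of $P_aP_bP_c=(P_a+P_b+P_c)^2$ would have orders at least $3m+2$ and exactly $2m$.

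**Lemma 7.** Let $1\le i\le n+2$ and $\Delta_i=abc$. If $b$ is minimal, then $x_{ab}$ and $x_{cb}$ are regular.

*Proof.* It suffices to prove this for one minimal vertex $b$ of each triangle. Indeed, if $a$ is also minimal, then $x_{ab}$ has a regular inverse, so $x_{ba}$ and $x_{ca}=[x_{cb}x_{ba}]$ are regular.

In $\Delta_1$, labelled as in the proof of Lemma 6, the polynomials of $a,b,c$ are $-U,U,-U^2$. So $b$ is minimal, and $X$ and $Y$ are regular.

Now let $\Delta_i=abc$ and $\Delta_{i+1}=abc'$. One of $a,b$ is minimal in $\Delta_i$, say $b$. By induction, $X$ and $Y$ are regular. By Lemma 6, so is
$$Y'=\tau_a-Y-2X.$$
It follows that $P_a/P_b$ and $P_{c'}/P_b$ have no pole at $U_0$. So $b$ is minimal in $\Delta_{i+1}$, and the statement holds for it. ∎

**Lemma 8.** If $U_0$ is not a root of $\mathcal R$, then $E$ is regular.

*Proof.* Label $\Delta_{n+1}$ so that $e_n=\{c,b\}$ and $e_{n+1}=\{a,b\}$. Then $c'=r$, and
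$$s=q^{\varepsilon/2},\qquad \hat z_n^{\,\varepsilon}=-sY,\qquad \hat z_{n+1}^{\,\varepsilon}=-sX.$$
By (11),
$$E=sY(1+sX)^{-1}=sY'^{-1}(1+sX).$$
This is a linear combination of $x_{br}$ and $x_{ar}$. By Lemma 7, it remains to check that $r$ is minimal in $\Delta_{n+2}$. If $U_0\ne0$, then $P_r(U_0)\ne0$. If $U_0=0$, then all three polynomials vanish, and the zero of $P_r$ is simple because $p_r$ is odd. ∎

*Proof of Theorem 3.* By Lemmas 4 and 7, $\hat z_n^{\pm1}$ and $\hat z_{n+1}^{\pm1}$ are regular at $U_\sigma$. At each order in $h$, they are finite sums of differential operators composed with rotations $u\mapsto\zeta^ju$. Since $U_\sigma\ne0$, regularity means that their coefficients have no pole on $\{u^k=U_\sigma\}$.

Near these points, the poles of $E_g(1)$ therefore lie on $Z_{n+1}(u^k)^\varepsilon=g^k$. By Lemma 4, this equation has a holomorphic solution $u^k=U(g)$ for $g$ near $1$, with $U(1)=U_\sigma$. The residue in Lemma 5 is then an integral over fixed small circles, so it is holomorphic at $g=1$.

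Hence $\Psi(U(g),g)$ extends holomorphically to $g=1$, with value $\kappa\operatorname{Res}_{u^k=U_\sigma}E(1)\,du$. If $U_\sigma\in D$, this value is $\Psi^\sigma_\zeta$. Otherwise it is our definition of $\Psi^\sigma_\zeta$. ∎

### 3.2 At infinity

We say that an operator has *degree* $d$ if it maps $u^j\mathbb C[[u^{-1},h]]$ bijectively onto $u^{j+d}\mathbb C[[u^{-1},h]]$ for every $j$. Degrees add under composition. If $A$ has degree $d\neq0$, then $1-A$ has degree $\max(d,0)$.

**Lemma 9.** The operator $E$ has degree $-p_b$, where $b$ is the common vertex of $e_n$ and $e_{n+1}$. Moreover, $p_b\ge2$.

*Proof.* The degree of the rational function $Z_i$ is $p_{a_i}-p_{b_i}$, which is non-zero for $i\ge1$. The operators $\hat z_0$ and $\hat z_1$ have the same degrees as $Z_0$ and $Z_1$. By induction on (1), every $\hat z_i$ has the same degree as $Z_i$.

With the labels of Lemma 8, $E$ therefore has the degree of $P_c/(P_a+P_b)$. Since $p_a=p_b+p_c$, this degree is $-p_b$. The only vertices on the path with denominator $1$ are those of $e_0$. Since $K$ is hyperbolic, $b$ is not one of them. ∎

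By Lemma 9, each coefficient of $E(1)$ is $O(u^{-2})$ at infinity. By Lemma 8, its poles lie only at the points $u^k=U_\sigma$. The residue theorem gives
$$\sum_{\sigma\in\mathcal P}\operatorname*{Res}_{u^k=U_\sigma}E(1)\,du=0.$$
Together with Theorem 3, this proves Theorem 1. ∎

**Remark 3.** The proof gives further relations. For polynomials $f,f'\in\mathbb C[u]$ with $\deg f+\deg f'\le p_b-2$, it shows that $\sum_\sigma\Phi^\sigma(f)\bar\Phi^\sigma(f')=0$.

**Remark 4.** If the signs $\varepsilon_i$ are all equal, as for a torus knot, then $p_b=1$. In that case $E(1)\,du$ has a non-zero residue at infinity, and the finite residues do not sum to zero.

## 4 Proof of Theorem 2

Let $d=\deg G$. Choose a non-empty Zariski open set $\mathcal U\subset(\mathbb C^*)^N$ over which $G$ is a finite unramified covering.

**Lemma 10.** Let $\vartheta$ be a rational $N$-form on $\mathcal Y$. Suppose that $\int_{\mathcal Y}\prod_j|G_j|^{2\lambda_j}|\vartheta|^2<\infty$ for some $\lambda\in\mathbb R^N$. Then the trace $G_*\vartheta$ is zero.

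*Proof.* Write $G_*\vartheta=\chi(v)\,dv/v$, where $\chi$ is a rational function. The Cauchy–Schwarz inequality over $\mathcal U$ gives
$$\int\prod_j|v_j|^{2\lambda_j}\,|\chi|^2\,|dv/v|^2\le d\int_{\mathcal Y}\prod_j|G_j|^{2\lambda_j}|\vartheta|^2<\infty.$$
A rational function that is locally square-integrable has no poles, so $\chi$ is a Laurent polynomial. For this measure, distinct monomials are orthogonal on each torus, and every monomial has infinite norm. Hence $\chi=0$. ∎

For $g^k\in\mathcal U$, let $\varphi(g)$ be the sum over $Z\in G^{-1}(g^k)$ of the residues in Lemma 2. Its coefficients are holomorphic on the connected set $\{g:g^k\in\mathcal U\}$. This set contains a closed product of annuli centred at the origin: take one on which a single monomial dominates in a polynomial vanishing on the complement. It suffices to show that $\varphi=0$ in the interior of this product.

By Cauchy's formula, $\varphi(g)$ is there a signed sum of integrals of the form in Lemma 2 over $2^N$ compact cycles
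$$\Gamma=\{z:|G_j(z^k)|=\rho_j^k\text{ for all }j\}.$$
Here each $\rho_j$ is the inner or the outer radius of the $j$-th annulus. On each cycle, expand $(1-\hat G_j/g_j)^{-1}$ as a geometric series in $\hat G_j/g_j$ or in its inverse. The series converges at every order in $h$. For $m\in\mathbb Z^N$, the coefficient of $g^{-m}$ in the Laurent series of $\varphi$ is thus a constant multiple of
$$I_m=\int_\Gamma\hat G_1^{m_1}\cdots\hat G_N^{m_N}(1)\,\omega$$
for one of these cycles.

**Lemma 11.** For every $m\in\mathbb Z^N$ one has $I_m=0$.

*Proof.* Up to a constant, the integrand is the product of the one-variable forms
$$\eta_j=z_j^{(Qm)_j-\mu_j}\prod_{i=1}^{m_j-1}(1-q^{-i}z_j^{-1})\,\frac{dz_j}{z_j}.$$
For $m_j\le0$, the product over $i$ means $\prod_{i=0}^{-m_j}(1-q^iz_j^{-1})^{-1}$. Put
$$o_{j,1}=m_j,\qquad o_{j,\infty}=\mu_j-(Qm)_j,\qquad o_{j,0}=1-o_{j,1}-o_{j,\infty}.$$
Let $\Pi_j$ be the set of $x\in\{0,1,\infty\}$ with $o_{j,x}\le0$. Since the three integers add up to $1$, the set $\Pi_j$ has at most two elements. Every coefficient of $\eta_j$ has poles only where $z_j^k\in\Pi_j$.

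We push the integral forward by $z\mapsto Z=z^k$. The cycle becomes $\Gamma'=\{|G_j(Z)|=\rho_j^k\}$, and each coefficient of $\eta_j$ becomes a rational form on $\mathbb P^1$ with poles only in $\Pi_j$.

If some $\Pi_j$ has fewer than two elements, the forms for that $j$ are exact, and $I_m=0$. Otherwise, each is cohomologous to a multiple of a fixed form $\vartheta_j$ with simple poles at the two points of $\Pi_j$. Then $I_m$ is a multiple of $\int_{\Gamma'}\vartheta$, where $\vartheta=\vartheta_1\wedge\dots\wedge\vartheta_N$.

Let $\theta$ be an angle structure, and put $\lambda=\epsilon(\theta-m)$ for a small $\epsilon>0$. The function $\prod_j|G_j|^{\lambda_j}$ is a product of functions of the single variables $Z_j$. The orders of the $j$-th factor at $1$, $\infty$ and $0$ are
$$\epsilon(\theta_j-o_{j,1}),\qquad \epsilon(\theta_j''-o_{j,\infty}),\qquad \epsilon(\theta_j'-o_{j,0}).$$
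These orders are positive at the points of $\Pi_j$. At the remaining point, $\vartheta_j$ is holomorphic and the order exceeds $-1$. So the hypothesis of Lemma 10 holds, and $G_*\vartheta=0$. Since $\Gamma'$ is the full preimage of a torus in $\mathcal U$, we obtain $\int_{\Gamma'}\vartheta=0$. ∎

Lemma 11 gives $\varphi=0$, and Lemma 2 gives the first statement of Theorem 2.

Now suppose that $G(Z)=1$ has exactly $d$ solutions, all simple. For generic $g$ near $1$, their deformations exhaust the fibre over $g^k$. Letting $g\to1$ proves the second statement. ∎

**Remark 5.** Consider the datum
$$Q=\begin{pmatrix}-1&-1&-2\\-1&0&0\\-2&0&0\end{pmatrix},\qquad \mu=(-1,0,0).$$
Eliminating the last two variables as in Lemma 5 gives the $q$-difference equation of the summand $q^{m(2m+1)}/\big((q;q)_m^2(q;q)_{2m}\big)$, with $z=q^{-m}$. This is the form of the state integral of the $(-2,3,7)$ pretzel knot used in [AGL].

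The vector $\theta=(\frac14,\frac14,\frac13)$ is an angle structure. The equations $G=v$ reduce to
$$(1-Z)(1-v_2Z)(1-v_3Z^2)^2=v_1Z^2,$$
so $\deg G=6$. At $v=1$ this becomes $(Z^3-Z^2+1)(Z^3-Z^2-2Z+1)=0$. There are six simple roots, in the cubic fields of discriminants $-23$ and $49$. By Theorem 2, the six corresponding series satisfy the quadratic relation at every root of unity.

## References

- [AGL] N. An, S. Garoufalidis, S. Y. Li, *Algebraic aspects of holomorphic quantum modular forms*, arXiv:2403.02880.
- [ASWY] H. Akiyoshi, M. Sakuma, M. Wada, Y. Yamashita, *Punctured torus groups and 2-bridge knot groups I*, Lecture Notes in Math. 1909 (2007).
- [BP] D. Bullock, J. Przytycki, *Multiplicative structure of Kauffman bracket skein module quantizations*, Proc. Amer. Math. Soc. 128 (2000).
- [BZ] F. Benini, A. Zaffaroni, *A topologically twisted index for three-dimensional supersymmetric theories*, JHEP 07 (2015).
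- [CF] L. Chekhov, V. Fock, *A quantum Teichmüller space*, Theoret. Math. Phys. 120 (1999).
- [DG1] T. Dimofte, S. Garoufalidis, *The quantum content of the gluing equations*, Geom. Topol. 17 (2013).
- [DG2] T. Dimofte, S. Garoufalidis, *Quantum modularity and complex Chern–Simons theory*, arXiv:1511.05628.
- [EMS] A. Elzenaar, G. Martin, J. Schillewaert, *The combinatorics of Farey words and their traces*, arXiv:2204.08076.
- [GF] F. Guéritaud, with an appendix by D. Futer, *On canonical triangulations of once-punctured torus bundles and two-bridge link complements*, Geom. Topol. 10 (2006).
- [GKY] D. Gang, S. Kim, S. Yoon, *Adjoint Reidemeister torsions from wrapped M5-branes*, arXiv:1911.10718.
- [Gr] P. Griffiths, *Variations on a theorem of Abel*, Invent. Math. 35 (1976).
- [GSW] S. Garoufalidis, M. Storzer, C. Wheeler, *Perturbative invariants of cusped hyperbolic 3-manifolds*, arXiv:2305.14884.
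- [GSWZ] S. Garoufalidis, P. Scholze, C. Wheeler, D. Zagier, *The Habiro ring of a number field*, arXiv:2412.04241.
- [GZ1] S. Garoufalidis, D. Zagier, *Knots, perturbative series and quantum modularity*, SIGMA 20 (2024), 055.
- [GZ2] S. Garoufalidis, D. Zagier, *Knots and their related q-series*, arXiv:2304.09377.
- [HS] J. Hoste, P. Shanahan, *Trace fields of twist knots*, J. Knot Theory Ramifications 10 (2001).
- [IM] T. Ishibashi, Y. Mizuno, *Adjoint Reidemeister torsion of 3-manifolds with torus boundary for semisimple algebraic groups*, arXiv:2603.00816.
- [MW] S. Ming, B. Wu, *Adjoint Reidemeister torsion from hyperbolic gluing equations*, arXiv:2609.29299.
- [NZ] W. Neumann, D. Zagier, *Volumes of hyperbolic three-manifolds*, Topology 24 (1985).
- [R] R. Riley, *Parabolic representations of knot groups I*, Proc. London Math. Soc. 24 (1972).
- [Sa] K. Saito, *The higher residue pairings for a family of hypersurface singular points*, Proc. Sympos. Pure Math. 40 (1983).
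- [SW] M. Sakuma, J. Weeks, *Examples of canonical decompositions of hyperbolic link complements*, Japan. J. Math. 21 (1995).
- [Y1] S. Yoon, *A vanishing identity on adjoint Reidemeister torsions of twist knots*, arXiv:2002.12576.
- [Y2] S. Yoon, *Adjoint Reidemeister torsions of two-bridge knots*, arXiv:2009.12051.
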